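\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ch}{\mathit{ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\MP}{\mathcal{MP}}

\title{\textbf{A Short Proof of the Asymptotic Bound for\\[1mm]
    Distance-Two Colouring of Graphs on Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let every vertex~$v$ of a graph be given a set~$\Sigma(v)$ of at
most~$\beta$ of its neighbours. A $\Sigma$-colouring is a proper colouring
in which no colour is repeated inside any~$\Sigma(v)$. Amini, Esperet and
Van den Heuvel proved that on a fixed surface such a colouring can always
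be chosen from lists of size $\frac32\,\beta+o(\beta)$. Their proof
combines a discharging argument with Kahn's theory of list edge-colouring
of multigraphs.

We give a short proof that needs neither. A separator argument reduces the
problem to edge-colouring a multigraph with very few vertices. There it is
enough to pick one random matching for each colour, and then to colour
greedily. The proof also replaces the error term $o(\beta)$ by
$O(\beta^{6/7})$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Multigraphs are finite, and may
have parallel edges but no loops. We write $N_G(v)$ for the neighbourhood
of a vertex~$v$ in~$G$, and $d_G(v)$ for the number of edges at~$v$.

The following notions are due to Amini, Esperet and Van den
Heuvel~\cite{AEH}. A \emph{$\Sigma$-system} for a graph~$G$ specifies a set
$\Sigma(v)\subseteq N_G(v)$ for each vertex~$v$. Its \emph{width}
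$\Delta(G;\Sigma)$ is the largest size of these sets. Two distinct vertices
are \emph{$\Sigma$-neighbours} if they are adjacent or some~$\Sigma(v)$
contains both, and a \emph{$\Sigma$-colouring} gives distinct colours to
any two $\Sigma$-neighbours. Finally, $\ch(G;\Sigma)$ is the least
integer~$k$ such that, whenever each vertex has a list of at least~$k$
colours, some $\Sigma$-colouring gives each vertex a colour from its list.

Part of the main conjecture in~\cite{AEH} reads as follows.

\begin{conjecture}[Amini, Esperet \& Van den Heuvel~\cite{AEH}]
  \label{con1}\mbox{}\\*
  For some constant~$c$, every planar graph~$G$ with a $\Sigma$-system
  satisfies
  $\ch(G;\Sigma)\le\bigl\lfloor\frac32\,\Delta(G;\Sigma)\bigr\rfloor+c$.
\end{conjecture}

\noindent
The main theorem of that paper confirms the leading term, on every surface.

\begin{theorem}[{Amini, Esperet \& Van den
    Heuvel~\cite[Theorem~1.2]{AEH}}]\label{th-old}\mbox{}\\*
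  Let~$S$ be a surface, let $\eps>0$, and let~$\beta$ be large enough in
  terms of~$S$ and~$\eps$. Then
  $\ch(G;\Sigma)\le\bigl(\frac32+\eps\bigr)\,\beta$ for every graph~$G$
  embeddable in~$S$ and every $\Sigma$-system for~$G$ of width at
  most~$\beta$.
\end{theorem}

\noindent
Our purpose is to give a simpler proof of Theorem~\ref{th-old}. The
argument yields the following stronger statement at no extra cost.

\begin{theorem}\label{th1}\mbox{}\\*
  Each surface~$S$ has constants~$\beta_S$ and~$C_S$ such that
  \[\ch(G;\Sigma)\:\le\:\tfrac32\,\beta+C_S\,\beta^{6/7}\]
  for every $\beta\ge\beta_S$, every graph~$G$ embeddable in~$S$, and every
  $\Sigma$-system for~$G$ of width at most~$\beta$.
\end{theorem}

\noindent
Like the proof in~\cite{AEH}, ours follows Havet, Van den Heuvel, McDiarmid
and Reed~\cite{HHMR} in reducing the problem to list edge-colouring a
multigraph, and in measuring the lists against the matching polytope. Both
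those papers then rely on the work of Kahn~\cite{Kah00}, an iterated random
colouring procedure based on hardcore distributions. Our main observation
is that this step can be avoided. The multigraph is itself embeddable
in~$S$, so by repeatedly cutting along small separators we can make its
number of vertices tiny compared with~$\beta$. The colours can then be
shared out among its classes of parallel edges in a single random step,
which is analysed by a union bound.

We use four classical results without proof, none of them about colouring:
Euler's Formula, the separator theorem, Edmonds' description of the
matching polytope, and Hoeffding's inequality. Section~\ref{proof} derives
Theorem~\ref{th1} from three short lemmas, which are proved in
Section~\ref{thelemmas}. Section~\ref{conclusion} compares the proof with
its predecessors. We first recall the two problems that motivate the
theorem.

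\subsection{Colouring Squares of Graphs}

The \emph{square}~$G^2$ arises from~$G$ by joining all pairs of vertices at
distance two. Wegner~\cite{Weg77} conjectured that
$\bigl\lfloor\frac32\,\Delta\bigr\rfloor+1$ colours suffice for the square
of a planar graph of maximum degree $\Delta\ge8$. His examples show that
the factor~$\frac32$ in Theorem~\ref{th1} cannot be lowered. Molloy and
Salavatipour~\cite{MoSa} obtained the bound
$\bigl\lceil\frac53\,\Delta\bigr\rceil+78$, and Havet \emph{et
  al.}~\cite{HHMR} obtained $\frac32\,\Delta+o(\Delta)$, also for lists.
Very recently, Lu and Wang~\cite{LW26} proved Wegner's Conjecture for
large~$\Delta$. Their theorem concerns ordinary colourings of squares of
planar graphs, and its proof uses both the structural lemma of~\cite{AEH}
and Kahn's theorem.

The choice $\Sigma(v)=N_G(v)$ in Theorem~\ref{th1} gives the following.

\begin{corollary}\mbox{}\\*
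  On a fixed surface, squares of graphs of maximum degree~$\Delta$ have
  list chromatic number at most $\frac32\,\Delta+O(\Delta^{6/7})$.
\end{corollary}

\subsection{Cyclic Colourings}

In a \emph{cyclic colouring} of an embedded graph, the vertices on the
boundary of any one face get distinct colours. Let~$\Delta^*$ be the
largest number of vertices on a face. For plane graphs,
Borodin~\cite{Bor84} conjectured that
$\bigl\lfloor\frac32\,\Delta^*\bigr\rfloor$ colours suffice, and Sanders
and Zhao~\cite{SZ01} showed that $\bigl\lceil\frac53\,\Delta^*\bigr\rceil$
do. As in~\cite{AEH}, put a new vertex~$x$ in each face, join it to the
vertices of that face, and let~$\Sigma(x)$ consist of those vertices. Take
$\Sigma(v)=\varnothing$ for the old vertices. Theorem~\ref{th1} now has the
following consequence.

\begin{corollary}\mbox{}\\*
  Graphs embedded in a fixed surface have cyclic colourings from any lists
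  of size $\frac32\,\Delta^*+O\bigl((\Delta^*)^{6/7}\bigr)$.
\end{corollary}

\section{Proof of Theorem~\ref{th1}}\label{proof}

For sets $P,Q$ of vertices of a multigraph~$H$, let $e_H(P,Q)$ count the
edges with one end in~$P$ and the other in~$Q$, an edge inside $P\cap Q$
being counted twice. A \emph{bundle} is the set of all edges joining two
given adjacent vertices, and $\mu(e)$ is the size of the bundle containing
the edge~$e$.

\subsection{Two Facts about Graphs in Surfaces}\label{surfaces}

Fix a surface~$S$, of Euler genus~$g$. By Euler's Formula, an $n$-vertex
graph embeddable in~$S$ has at most $3\,(n+g)$ edges, and at most
$2\,(n+g)$ if it is bipartite (see~\cite{MoTh}). Since embeddability passes
to minors, there is an~$h$ such that no graph embeddable in~$S$ has a
$K_h$-minor. From now on,
\[a\:=\:\max\{\,12\,(g+1),\,h^{3/2}\,\}.\]

\begin{lemma}\label{lem-euler}\mbox{}\\*
  Let~$G$ be a graph embeddable in~$S$, let $X\subseteq V(G)$, and let~$R$
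  be the set of vertices outside~$X$ with at least three neighbours in~$X$.
  Then $e_G(X,X\cup R)\le a\,|X|$.
\end{lemma}

\begin{proof}
  We may assume $X\ne\varnothing$. Put $m=e_G(X,R)$. Then $|R|\le m/3$, so
  the bipartite bound gives $m\le2\,(|X|+m/3+g)$, that is,
  $m\le6\,(|X|+g)$. Also $e_G(X,X)\le6\,(|X|+g)$. The sum is at most
  $12\,(g+1)\,|X|$.
\end{proof}

\noindent
The second fact is the separator theorem.

\begin{theorem}[Alon, Seymour \& Thomas~\cite{AST}]\label{th-sep}\mbox{}\\*
  The vertex set of an $n$-vertex graph with no $K_h$-minor has a partition
  into sets $P,Q,T$ with $|P|,|Q|\le\frac23\,n$ and
  $|T|\le h^{3/2}\sqrt{n}$, such that no edge joins~$P$ to~$Q$.
\end{theorem}

\subsection{The Reduction to a Small Multigraph}\label{reduction}

Set
\[t\:=\:\beta^{1/7},\qquad\zeta\:=\:13a^2\,\beta/t,\qquad
k\:=\:\tfrac32\,\beta+2\zeta.\]
Choose~$\beta_S$ so that for all $\beta\ge\beta_S$ we have
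\begin{equation}\label{eq-large}
  t\:>\:52a^2\qquad\text{and}\qquad
  a\,t^9\exp\bigl(-t/(4a^2)\bigr)\:<\:1.
\end{equation}
In particular, $t^2\le\beta/t\le\zeta<\frac14\,\beta$ and $k\le2\beta$. We
show that lists of at least~$k$ colours suffice, which is Theorem~\ref{th1}
with $C_S=26a^2$.

Suppose not. Take a graph~$G$ embeddable in~$S$, a $\Sigma$-system of width
at most~$\beta$, and finite lists of at least~$k$ colours from which there
is no $\Sigma$-colouring. Call a set of vertices \emph{colourable} if its
members can be coloured from their lists so that $\Sigma$-neighbours get
distinct colours. Let~$Z$ be a minimal set that is not colourable. Then
$Z\ne\varnothing$, and every vertex of~$Z$ has at least~$k$
$\Sigma$-neighbours in~$Z$, since otherwise it could be coloured last.

We first discard what is irrelevant to~$Z$. Replace every~$\Sigma(v)$ by
$\Sigma(v)\cap Z$. Next, for each $v\notin Z$, delete the edges from~$v$ to
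vertices outside~$\Sigma(v)$. Finally, delete each $v\notin Z$ that now has
degree at most two; if it has two neighbours, make them adjacent. The new
graph, still called~$G$, is a minor of the old one, and the same pairs of
vertices of~$Z$ are $\Sigma$-neighbours as before. Each vertex outside~$Z$
now has at least three neighbours, all of them in~$Z$. So
$|E(G)|\le a\,|Z|$ by Lemma~\ref{lem-euler}. Write $\sigma(v)=|\Sigma(v)|$.

Let~$B$ be the set of vertices of degree more than~$t$, so that
$|B|\le2a\,|Z|/t$. Let~$R$ be the set of vertices outside~$B$ with at least
three neighbours in~$B$, and let~$Y$ be the set of vertices of
$Z\setminus B$ with exactly two neighbours in~$B$. Lemma~\ref{lem-euler}
gives
\begin{equation}\label{eq-few}
  e_G(B,B\cup R)\:\le\:a\,|B|\:\le\:2a^2\,|Z|/t.
\end{equation}

\begin{claim}\label{cl-Y}
  We have $Z\setminus Y\subseteq B\cup R$. Moreover, if $y\in Y$ and $u,v$
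  are its neighbours in~$B$, then
  \begin{itemize}
  \item[(i)] $y\in\Sigma(u)\cap\Sigma(v)$ and
    $\sigma(u),\sigma(v)\ge\frac14\,\beta$;
  \item[(ii)] at most~$t^2$ $\Sigma$-neighbours of~$y$ lie outside
    $\Sigma(u)\cup\Sigma(v)$.
  \end{itemize}
\end{claim}

\begin{proof}
  Let $z\in Z\setminus B$, and consider the sets~$\Sigma(x)$ with $x\in B$
  that contain~$z$. Outside these sets, $z$ has at most $t+t\,(t-1)=t^2$
  $\Sigma$-neighbours. Hence their sizes add up to at least
  $k-t^2\ge\frac54\,\beta$. Each has size at most~$\beta$. So there are at
  least two of them, and if there are exactly two, then both have size at
  least $\frac14\,\beta$. Since $z\in\Sigma(x)$ implies that~$x$ is a
  neighbour of~$z$, all the assertions follow.
\end{proof}

\noindent
By the claim and~\eqref{eq-few},
$|Z\setminus Y|\le|B|+|R|\le4a^2\,|Z|/t\le\half\,|Z|$. Thus
$|Y|\ge\half\,|Z|>0$.

Regard each $y\in Y$ as an edge joining its two neighbours in~$B$. This
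defines a multigraph~$H$ with edge set~$Y$, whose vertex set $X\subseteq B$
consists of the ends of these edges. As~$G$ contains a subdivision of~$H$,
the multigraph~$H$ is embeddable in~$S$. By Claim~\ref{cl-Y}\,(i),
\begin{equation}\label{eq-star}
  \text{the edges of~$H$ at a vertex~$x$ are exactly the members of
    $\Sigma(x)\cap Y$.}
\end{equation}
In particular $d_H(x)\le\sigma(x)\le\beta$, and so
$|Z|\le2\,|Y|\le\beta\,|X|$. The other members of~$\Sigma(x)$ lie in
$Z\setminus Y\subseteq B\cup R$. Hence~\eqref{eq-few} yields
\begin{equation}\label{eq-avg}
  \sum_{x\in X}\bigl(\sigma(x)-d_H(x)\bigr)\:\le\:e_G(B,B\cup R)\:\le\:
  \frac{2a^2\beta}{t}\,|X|\:\le\:\Bigl(\zeta-\frac{11a\beta}{t}\Bigr)\,|X|.
\end{equation}

So, on average, the edges of~$H$ account for nearly all of~$\Sigma(x)$. Our
first main lemma finds a small part of~$H$ for which this remains true.

\begin{lemma}\label{lem-small}\mbox{}\\*
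  Let $\beta,\zeta>0$ and $t\ge3a$. Let~$H$ be a multigraph embeddable
  in~$S$, with vertex set $X\ne\varnothing$ and numbers~$\sigma(x)$ such
  that $d_H(x)\le\sigma(x)\le\beta$. Suppose the average of
  $\sigma(x)-d_H(x)$ over~$X$ is at most $\zeta-11a\beta/t$. Then~$H$ has
  an induced submultigraph~$F$ with $1\le|V(F)|\le t^2$ for which the
  numbers $c(v)=\sigma(v)-d_F(v)$ satisfy:
  \begin{itemize}
  \item[(F1)] $c(v)\ge0$ and $d_F(v)+c(v)\le\beta$, for all $v\in V(F)$;
  \item[(F2)] $\sum_{u\in U}c(u)\le e_F(U,V(F)\setminus U)+\zeta\,|U|$, for
    all $U\subseteq V(F)$.
  \end{itemize}
\end{lemma}

\noindent
By~\eqref{eq-avg} the lemma applies to our~$H$; fix the resulting~$F$
and~$c$. Then~$F$ has an edge. Indeed, otherwise
$c(v)=\sigma(v)\ge\frac14\,\beta>\zeta$ for all $v\in V(F)$, and (F2) fails
for $U=V(F)$.

The set $Z\setminus E(F)$ is therefore colourable, by the minimality
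of~$Z$. Colour it. For each edge $e=uv$ of~$F$ (which is also a vertex
of~$Z$), let~$L(e)$ be what remains of its list after deleting the colours
of its $\Sigma$-neighbours in $Z\setminus E(F)$. By~\eqref{eq-star} we have
$|\Sigma(u)\setminus E(F)|=c(u)$, and likewise for~$v$. So
Claim~\ref{cl-Y}\,(ii) gives
\begin{equation}\label{eq-lists}
  |L(e)|\:\ge\:k-c(u)-c(v)-t^2.
\end{equation}
To reach a contradiction, it remains to colour~$E(F)$ from these lists so
that $\Sigma$-neighbours get distinct colours.

\subsection{The Matching Polytope and Sharing Out the Colours}

The \emph{matching polytope} $\MP(F)\subseteq\mathbb{R}^{E(F)}$ of a
multigraph~$F$ is the convex hull of the incidence vectors of its
matchings.

\begin{theorem}[Edmonds~\cite{Ed65}]\label{th-edm}\mbox{}\\*
  A non-negative vector $(x_e)_{e\in E(F)}$ lies in $\MP(F)$ if and only if
  $\sum_{e\ni v}x_e\le1$ for each vertex~$v$, and
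  $\sum_{e\in E(F[U])}x_e\le\half\,(|U|-1)$ for each $U\subseteq V(F)$ of
  odd size at least three.
\end{theorem}

\noindent
The second main lemma is a version of~\cite[Lemma~2.12]{AEH}, which in turn
goes back to~\cite{HHMR}. We will prove it directly from
Theorem~\ref{th-edm}.

\begin{lemma}\label{lem-mp}\mbox{}\\*
  Let $\beta,\zeta>0$, and let a multigraph~$F$ and numbers~$c(v)$ satisfy
  (F1) and~(F2). For each edge $e=uv$, put
  $\ell_e=\frac32\,(\beta+\zeta)-c(u)-c(v)$. Then $\ell_e\ge\half\,\beta$
  for all~$e$, and $(1/\ell_e)_{e\in E(F)}\in\MP(F)$.
\end{lemma}

\noindent
The third takes the place of Kahn's theorem.

\begin{lemma}\label{lem-share}\mbox{}\\*
  Let $\beta,m>0$, $0<\delta<1$ and $\lambda=\delta/(2m)$ satisfy
  $m\beta\exp(-\lambda^2\beta)<1$. Let~$F$ be a multigraph with maximum
  degree at most~$\beta$ and at most~$m$ bundles. Let
  $\ell_e\ge\half\,\beta$, $e\in E(F)$, be numbers that are constant on
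  each bundle, with $(1/\ell_e)_{e\in E(F)}\in\MP(F)$. Then any finite
  lists~$L(e)$ with $(1-\delta)\,|L(e)|\ge\ell_e$ have sublists
  $L'(e)\subseteq L(e)$ such that
  \begin{itemize}
  \item[(i)] $L'(e)\cap L'(e')=\varnothing$ whenever~$e$ and~$e'$ have
    exactly one end in common;
  \item[(ii)] $|L'(e)|\ge\mu(e)+\half\,\lambda\beta$ for every edge~$e$.
  \end{itemize}
\end{lemma}

\noindent
We apply Lemma~\ref{lem-share} to the multigraph~$F$ and the lists~$L(e)$
of Subsection~\ref{reduction}, with the numbers~$\ell_e$ of
Lemma~\ref{lem-mp}, and with $\delta=1/t$ and $m=a\,t^2$. Let us check the
hypotheses. Since $|V(F)|\le t^2$, Lemma~\ref{lem-euler} for the underlying
simple graph shows that~$F$ has at most~$m$ bundles. We have
$\lambda=1/(2a\,t^3)$ and $\beta=t^7$, so $m\beta\exp(-\lambda^2\beta)<1$
is the second inequality in~\eqref{eq-large}. Finally,
$\delta k+t^2\le3\beta/t\le\half\,\zeta$, so by~\eqref{eq-lists} every edge
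$e=uv$ has
\[(1-\delta)\,|L(e)|\:\ge\:k-\delta k-t^2-c(u)-c(v)\:\ge\:
\tfrac32\,(\beta+\zeta)-c(u)-c(v)\:=\:\ell_e.\]

As $\half\,\lambda\beta=t^4/(4a)\ge t^2$, the sublists we obtain satisfy
$|L'(e)|\ge\mu(e)+t^2$. Colour the members of~$E(F)$ greedily from these
sublists, in any order. By~\eqref{eq-star} and Claim~\ref{cl-Y}\,(ii), the
$\Sigma$-neighbours of~$e$ in~$E(F)$ are
\begin{itemize}
\item the edges with exactly one end in common with~$e$, which use no
  colour of~$L'(e)$;
\item the $\mu(e)-1$ other edges of its bundle; and
\item at most~$t^2$ further edges.
\end{itemize}
So a colour is always available for~$e$. Hence~$Z$ is colourable, and this
contradiction proves Theorem~\ref{th1}.\qed

\section{Proofs of the Three Lemmas}\label{thelemmas}

\subsection{Proof of Lemma~\ref{lem-small}}

For $W\subseteq X$, put
$f(W)=\sum_{w\in W}\bigl(\sigma(w)-d_{H[W]}(w)\bigr)$. If~$W$ is
partitioned into~$W_1$ and~$W_2$, then
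\[f(W_1)+f(W_2)\:=\:f(W)+2\,e_H(W_1,W_2).\]

Suppose $n=|W|>t^2$. Apply Theorem~\ref{th-sep} to the underlying simple
graph of~$H[W]$, naming the parts so that $|Q|\le|P|$. Put $W_1=P$ and
$W_2=Q\cup T$. Since $|T|\le a\sqrt{n}\le\frac13\,n$, we have
$|W_2|\le\half\,(n+|T|)\le\frac23\,n$. So both~$W_1$ and~$W_2$ have size at
most $\frac23\,n$, and hence both are non-empty. Every edge between them
has an end in~$T$, so $e_H(W_1,W_2)\le a\beta\sqrt{n}$. It follows that for
$i=1$ or $i=2$,
\[\frac{f(W_i)}{|W_i|}\:\le\:\frac{f(W_1)+f(W_2)}{n}\:\le\:
\frac{f(W)}{|W|}+\frac{2a\beta}{\sqrt{n}}.\]
Start with $W=X$, and replace~$W$ by such a part for as long as $|W|>t^2$.
Read backwards, the sizes of the sets we split start above~$t^2$ and grow
by a factor of at least~$\frac32$ at each step. So in total the ratio
$f(W)/|W|$ increases by at most
\[\frac{2a\beta}{t}\,\sum_{j\ge0}\bigl(\tfrac23\bigr)^{j/2}\:\le\:
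\frac{11a\beta}{t}.\]
We end with a non-empty set~$W$ such that $|W|\le t^2$ and
$f(W)\le\zeta\,|W|$.

Now take a minimal non-empty~$W$ with these two properties, and let
$F=H[W]$. Condition~(F1) is clear, as is (F2) for $U=\varnothing$. For
non-empty $U\subseteq W$ we have $f(W\setminus U)\ge\zeta\,|W\setminus U|$,
trivially if $U=W$ and by minimality otherwise. Therefore
\[\sum_{u\in U}c(u)-e_F(U,W\setminus U)\:=\:f(W)-f(W\setminus U)\:\le\:
\zeta\,|U|,\]
which is~(F2).\qed

\subsection{Proof of Lemma~\ref{lem-mp}}

Put $b=\beta+\zeta$. By (F2) for $U=\{v\}$ and by~(F1), we have
$c(v)\le d_F(v)+\zeta\le b-c(v)$. Thus $c(v)\le\half\,b$ for every
vertex~$v$. For each edge~$e$ at~$v$ this gives
\[\ell_e\:\ge\:b-c(v)\:\ge\:\max\{\,\half\,b,\,d_F(v)\,\}.\]
Hence $\ell_e\ge\half\,\beta$, and $\sum_{e\ni v}1/\ell_e\le1$.

Next let $U\subseteq V(F)$ with $|U|\ge3$, and write $d_U(u)$ for the
degree of~$u$ in~$F[U]$. Put $r(u)=3b-4c(u)>0$. For an edge $e=uv$,
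convexity gives
\[\frac1{\ell_e}\:=\:\frac4{r(u)+r(v)}\:\le\:\frac1{r(u)}+\frac1{r(v)}.\]
Since $c(u)\le\half\,b$, we also have $d_U(u)\le b-c(u)\le\half\,r(u)$.
Consequently,
\[3b\sum_{e\in E(F[U])}\frac1{\ell_e}\:\le\:
\sum_{u\in U}\bigl(r(u)+4c(u)\bigr)\,\frac{d_U(u)}{r(u)}\:\le\:
\sum_{u\in U}\bigl(d_U(u)+2c(u)\bigr).\]
Apply (F2) to one of the two copies of $\sum_{u\in U}c(u)$, and then
apply~(F1). This bounds the right-hand side by
\[\sum_{u\in U}\bigl(d_F(u)+c(u)\bigr)+\zeta\,|U|\:\le\:b\,|U|.\]
So $\sum_{e\in E(F[U])}1/\ell_e\le\frac13\,|U|\le\half\,(|U|-1)$, and
Theorem~\ref{th-edm} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem-share}}

We use Hoeffding's inequality~\cite{Hoe63}: a binomial random variable with
parameters~$n$ and~$p$ is at most $np-\lambda n$ with probability at most
$\exp(-2\lambda^2n)$.

We may assume that~$F$ has an edge. By the definition of $\MP(F)$, there is
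a random matching~$M$ that contains each edge~$e$ with
probability~$1/\ell_e$. A matching has at most one edge in each bundle,
so~$M$ meets the bundle of~$e$ with probability $\mu(e)/\ell_e$.

Independently for each colour~$\alpha$, choose a matching~$M_\alpha$ as
follows. With probability $1-\delta$, draw it from the distribution of~$M$.
With probability~$\delta$, let it be a single edge from a uniformly chosen
bundle. Define
\[L'(e)\:=\:\{\,\alpha\in L(e)\mid
\text{$M_\alpha$ meets the bundle of~$e$}\,\}.\]
Property~(i) holds because each~$M_\alpha$ is a matching.

The size of~$L'(e)$ is binomial, with parameters $n=|L(e)|\ge\half\,\beta$
and $p\ge(1-\delta)\,\mu(e)/\ell_e+2\lambda$. Since
$(1-\delta)\,n\ge\ell_e$, we have $np\ge\mu(e)+2\lambda n$. So
$|L'(e)|\ge\mu(e)+\lambda n\ge\mu(e)+\half\,\lambda\beta$, except with
probability at most $\exp(-2\lambda^2n)\le\exp(-\lambda^2\beta)$. There are
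at most~$m\beta$ edges, and $m\beta\exp(-\lambda^2\beta)<1$. Hence, with
positive probability, (ii) holds for all of them.\qed

\section{Concluding Remarks}\label{conclusion}

\subsection{Comparison with Earlier Proofs}

Several ingredients above are borrowed. The count that produces~$H$ is
adapted from the one used for squares by Havet \emph{et al.}~\cite{HHMR}.
Condition~(F2) and its link with the matching polytope also come
from~\cite{HHMR}, and the calculation in~\cite{AEH} already uses convexity
to reach the bound $\frac13\,|U|$. Repeated use of separators to obtain
small pieces goes back to Lipton and Tarjan~\cite{LT80}. Assigning each
colour to a random independent set is a familiar device in list colouring;
see Alon~\cite{Alo92}, and Alon, Tuza and Voigt~\cite{ATV97} for its
relation to fractional colouring.

What we add is the step of making the multigraph small before colouring it.
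Kahn's theorem has to cope with multigraphs of any order, whose bundles may
all be single edges. Our multigraph~$F$ has only $O(\beta^{2/7})$ bundles.
Each of them can therefore be given a surplus of colours that outweighs the
random fluctuations, and there are few enough edges for a union bound. No
hardcore distributions, iteration or Local Lemma are needed.

The surplus simplifies the structural part too. In~\cite{AEH}, discharging
on an edge-maximal graph finds vertices whose mutual conflicts are exactly
those of a line graph, so that Kahn's theorem applies. In~\cite{HHMR}, a
rougher count leaves extra conflicts, and Kahn's proof is reworked to allow
for them. Here the greedy step absorbs the~$t^2$ extra conflicts, so the
rough count is enough. Also, since we minimise the set~$Z$ and not the
graph, the colouring of $Z\setminus E(F)$ exists without our having to
build a smaller graph and $\Sigma$-system for it.

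\subsection{Further Questions}

The surface entered the proof only through Lemma~\ref{lem-euler},
Theorem~\ref{th-sep}, and closure under minors. For fixed~$s$, graphs with
no $K_{3,s}$-minor have no $K_{s+3}$-minor, and they satisfy
Lemma~\ref{lem-euler} with a suitable constant~$a$
by~\cite[Theorems~2.1 and~2.3]{HHMR}. So Theorem~\ref{th1} holds for these
classes as well, with the same proof.

We have not tried to optimise the exponent~$\frac67$. However, independent
random choices cause fluctuations of order~$\sqrt\beta$, so the argument as
it stands does not reach Conjecture~\ref{con1}. Nor does it recover the
second theorem of~\cite{AEH}, that a set of pairwise $\Sigma$-neighbours
has size at most $\frac32\,\beta+O(1)$. Lu and Wang~\cite{LW26} gain extra
room in the matching polytope by treating dense triangles separately. It
would be interesting to know whether that idea, together with
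Lemmas~\ref{lem-small} and~\ref{lem-share}, leads to an elementary proof of
Conjecture~\ref{con1}.

\end{document}
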